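# II₁ factors without ergodic quantum symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that there are II₁ factors on which no compact quantum group acts ergodically and preserves the trace. For a class of generalized Bernoulli crossed products of property (T) groups, we decide when such an action exists. If the base has a minimal projection, it must be finite dimensional with its regular trace. Otherwise every trace preserving action on every amplification has a diffuse fixed point algebra. Every separable II₁ factor is contained in a factor with the latter property.

## 1. Introduction

This paper asks which von Neumann algebras can carry a compact quantum ergodic system. For a compact group the restrictions are severe. The algebra is finite and injective, and the invariant state is a trace [HLS]. For $SU(2)$ it is of type I [Wa2].

For compact quantum groups the spectral subspaces are still finite dimensional [Bo], but examples are abundant. They include type III factors [W2] and actions with large multiplicities [BDV]. For $SU_q(2)$, Tomatsu classified the right coideals [T], and De Commer and Yamashita classified all ergodic actions [DY]. In type III there is a simple obstruction: the invariant state is almost periodic, and some factors have no such state [C1]. We know of no earlier obstruction in type II₁.

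Call a tracial von Neumann algebra *homogeneous* if some compact quantum group acts on it ergodically and preserves the trace. On a II₁ factor, every action of a quantum group of Kac type preserves the trace. Twisted group algebras, compact Kac algebras and their right coideals are all homogeneous.

Let $\Gamma$ be an icc group with property (T). Let $\Lambda$ be an infinite amenable subgroup such that $g\Lambda g^{-1}\cap\Lambda$ is finite for $g\notin\Lambda$. For an injective von Neumann algebra $D\neq\mathbb C$ with a faithful normal tracial state $\tau$, put
$$M=(D,\tau)^{\otimes\Gamma/\Lambda}\rtimes\Gamma .$$
We call $(D,\tau)$ *regular* if $D=\bigoplus_kM_{n_k}(\mathbb C)$ is finite dimensional and the unit of the $k$-th summand has trace $n_k^2/\dim D$.

**Theorem 1.1.** *Assume that $D$ has a minimal projection.*

1. *If $(D,\tau)$ is regular, then $M$ is homogeneous.*
2. *Otherwise, every trace preserving action of a compact quantum group on an amplification $M^s$, $0<s<\infty$, has a diffuse fixed point algebra. In particular no $M^s$ is homogeneous.*

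For $D=L^\infty(X_0,\mu_0)$, it follows that $M$ is homogeneous exactly when $\mu_0$ is non-atomic or uniform on a finite set. In both of these cases $M$ is a group factor. So among coin tossing shifts, only the fair coin gives a quantum homogeneous space.

For a concrete pair, take $\Gamma=SL_3(\mathbb Z)$ and let $\Lambda$ be the centralizer of the companion matrix $g$ of $x^3-x-1$. Every non-identity element of $\Lambda$ generates the cubic field $\mathbb Q[g]$, which has no nontrivial automorphism. Hence $\Lambda$ is malnormal.

**Theorem 1.2.** *Every separable II₁ factor is contained in a separable II₁ factor satisfying the conclusion of Theorem 1.1 (2).*

The closest earlier results come from Popa's deformation/rigidity theory. Ioana [I] and Donvil and Vaes [DV1] found II₁ factors which are not twisted group algebras. Superrigidity theorems for groups and for Kac algebras are proved in [IPV] and [DV2]. In these works the unknown structure gives an embedding of $M$ into a tensor product of copies of $M$ or its opposite, so that all the legs are known algebras. An ergodic action only gives $M\to M\otimes L^\infty(G)$, and nothing is known about the second leg.

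We apply rigidity to the first leg alone. Coassociativity then turns the resulting intertwiners into invariant subalgebras of a reduced system, in the sense of [Wa1] and [T]. An irregular base yields a fixed projection in $D$. A fourth moment estimate shows that this projection produces too many fixed points. The proof needs a tracial invariant state. We do not settle whether these factors have ergodic actions with a non-tracial invariant state, which could occur only outside the Kac class.

The paper is arranged as follows. Section 2 fixes notation and recalls the tools. Section 3 treats reduced systems. Section 4 introduces the factors, and Section 5 constructs their invariant subalgebras. Sections 6 and 7 deal with irregular and regular bases.

## 2. Preliminaries

A *tracial algebra* is a von Neumann algebra with separable predual and a faithful normal finite trace $\tau$, not necessarily normalized. Tensor products are spatial. For $X\subset Y$, we write $E_X$ for the trace preserving conditional expectation. The same symbol denotes $E_X\otimes\mathrm{id}$ on $Y\otimes R$ and its entrywise extension to matrices.

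Let $G$ be a compact quantum group with $Q=L^\infty(G)$, coproduct $\delta$ and Haar state $h$. An action is an injective normal unital $*$-homomorphism $\alpha:Y\to Y\otimes Q$ with
$$\alpha^{(2)}:=(\alpha\otimes\mathrm{id})\alpha=(\mathrm{id}\otimes\delta)\alpha .$$
It *preserves the trace* if $(\tau\otimes\mathrm{id})\alpha=\tau(\cdot)1$. By invariance of $h$, this is equivalent to $(\tau\otimes h)\alpha=\tau$. It is therefore automatic when $h$ is a trace and $Y$ is a factor.

An *eigenvector* is a tuple $(x_1,\dots,x_m)$ in $Y$ with $\alpha(x_j)=\sum_ix_i\otimes u_{ij}$ for a unitary representation $u$. Entries of eigenvectors span a weakly dense subspace. For an ergodic action each spectral subspace is finite dimensional [Bo, Theorem 17].

Suppose that $\alpha$ preserves $\tau$, and take a nonzero eigenvector for an irreducible $u$. By the orthogonality relations, the matrix $(\tau(x_l^*x_j))_{l,j}$ is scalar, while $(\tau(x_jx_l^*))_{l,j}$ is a nonzero multiple of the $F$-matrix of $u$. Hence $F=1$. So the representations occurring in $Y$ generate a quotient of $G$ of Kac type with separable predual, and we may replace $G$ by it. From now on, a *tracial system* $\{Y,G,\alpha\}$ is a trace preserving action for which $(Q,h)$ is a tracial algebra.

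**Lemma 2.1.** *Let $\{Y,G,\alpha\}$ be a tracial system, and let $(\pi,R)$ be $(\alpha,Q)$ or $(\alpha^{(2)},Q\otimes Q)$.*

1. *The set $\pi(Y)(1\otimes R)$ is total in $L^2(Y\otimes R)$.*
2. *If a bounded sequence $(y_n)$ in $Y$ tends weakly to $0$, then $\|(\tau\otimes\mathrm{id})(a\pi(y_n)b)\|_2\to0$ for all $a,b\in Y\otimes R$.*
3. *If $X\subset Y$ is invariant, that is, $\alpha(X)\subset X\otimes Q$, then $E_X\circ\alpha=\alpha\circ E_X$.*

*Proof.* (1) An eigenvector satisfies $\sum_j\alpha(x_j)(1\otimes u_{kj}^*)=x_k\otimes1$. For $\alpha^{(2)}$, apply $\mathrm{id}\otimes\delta$ to this identity.

(2) For $a=(1\otimes s)\pi(a')$ and $b=\pi(b')(1\otimes s')$, the element in question is $\tau(a'y_nb')ss'$. In general, use (1) to approximate first $b$ and then $a$ in $\|\cdot\|_2$.

(3) If $y\perp X$, invariance of $\tau$ gives $\alpha(y)\perp\alpha(X)(1\otimes Q)$. This set is total in $L^2(X\otimes Q)$ by (1). ∎

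We use Popa's intertwining theorem [P2, Theorem 2.1 and Corollary 2.3]. Let $N$ be tracial, $S\subset N$ and $X\subset qNq$. Exactly one of the following holds.

- There are a normal, possibly non-unital, $*$-homomorphism $\phi:X\to M_k(S)$ and a nonzero partial isometry $w\in M_{1,k}(qN)$ with $xw=w\phi(x)$ for $x\in X$. We then write $X\prec S$.
- There are unitaries $x_n\in X$ with $\|E_S(ax_nb)\|_2\to0$ for all $a,b\in N$.

We also use the following facts from [CJ] and [P1, Section 4]. The factor $L\Gamma$ has property (T), and this property passes to amplifications. Let $\phi$ be a normal homomorphism from a property (T) factor to a tracial algebra $N$. If trace preserving unital completely positive maps on $N$ converge pointwise in $\|\cdot\|_2$ to the identity, they converge uniformly on the unit ball of the image of $\phi$.

**Lemma 2.2.** *Let $S\subset X$ and $R$ be tracial algebras. Let $\mathcal H$ be an $X$-subbimodule of $L^2X\otimes_S\mathcal K$, where $\mathcal K$ is an $S$-$X$-bimodule. Let $(x_n)$ and $(x_n')$ be bounded in $X\otimes R$, with $\|E_S(ax_nb)\|_2\to0$ for all $a,b\in X$. Then*
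$$\langle x_n\xi x_n',\eta\rangle\to0\qquad(\xi,\eta\in\mathcal H\otimes L^2R).$$

*Proof.* It suffices to take $\xi=a\otimes k$ and $\eta=b\otimes k'$ with $a,b\in X$ and $k,k'\in\mathcal K\otimes L^2R$. The inner product is $\langle E_S(b^*x_na)kx_n',k'\rangle$, and $E_S(b^*x_na)\to0$ strongly. ∎

## 3. Reduced systems

Fix a tracial system $\{Y,G,\alpha\}$ and put $H=L^2(G)$. The left multiplicative unitary $V\in Q\otimes B(H)$ satisfies $\delta(s)=V^*(1\otimes s)V$. Its flip $u\in B(H)\otimes Q$ is a unitary representation. On $\tilde Y=Y\otimes B(H)$ we have the action
$$\tilde\alpha(y\otimes k)=u_{23}\,\alpha(y)_{13}\,k_2\,u_{23}^* .$$
Put $\tilde\tau=\tau\otimes\mathrm{Tr}$. Since $\tilde\tau\otimes h$ is a trace, $(\tilde\tau\otimes h)\tilde\alpha=\tilde\tau$. Thus every nonzero fixed projection $f$ of finite trace gives a tracial system on $f\tilde Yf$. We call it a *reduced system*.

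**Lemma 3.1.** *If $Y^\alpha$ is atomic, so is the fixed point algebra of every reduced system.*

*Proof.* Write $1_Y=\sum e_i$ with minimal projections $e_i\in Y^\alpha$. Write $1_H=\sum z_k$ with finite rank projections $z_k$ commuting with $u$. The projections $e_i\otimes z_k$ are fixed. The matrix entries of a fixed element of $e_iYe_i\otimes B(z_kH)$ lie in a sum of finitely many spectral subspaces of the ergodic system $e_iYe_i$, depending only on $k$. So these corners of $\tilde Y^{\tilde\alpha}$ are finite dimensional, and $\tilde Y^{\tilde\alpha}$ is atomic. ∎

Let $X\subset Y$, and let $(\pi,R)$ be as in Lemma 2.1. An *$X$-row for $\pi$* is a row $w\in M_{1,k}(Y\otimes R)$ such that
$$\pi(x)w=w\phi(x)\qquad(x\in X)$$
for some normal $*$-homomorphism $\phi:X\to M_k(X\otimes R)$. For a projection $r\in B(\ell^2)\otimes X$, we write $X_r=r(B(\ell^2)\otimes X)r$, and likewise for algebras containing $X$.

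**Proposition 3.2.** *Let $X\subset Z\subset Y$ with $Z$ invariant. Assume the following.*

(a) *For every nonzero projection $q\in\alpha(X)'\cap(Z\otimes Q)$, we have $\alpha(X)q\prec X\otimes Q$ inside $Z\otimes Q$.*

(b) *For $\pi=\alpha$ and $\pi=\alpha^{(2)}$, if $w,w'$ are $X$-rows with entries in $Z\otimes R$, then $w^*w'$ has entries in $X\otimes R$.*

*Then some reduced system is isomorphic to a tracial system on $Y_r$ leaving $X_r$ and $Z_r$ invariant. Here $r\in B(\ell^2)\otimes X$ is a projection with $\tau(1)\le(\mathrm{Tr}\otimes\tau)(r)<\infty$.*

*Proof.* By (a) and a maximality argument, there is a countable family of $X$-rows for $\alpha$, with entries in $Z\otimes Q$, which are partial isometries with ranges summing to $1$. List all their entries as $v_1,v_2,\dots$. By (b),
$$\sum_jv_jv_j^*=1,\qquad v_i^*\alpha(X)v_j\subset X\otimes Q. \tag{3.1}$$

Let $w,w',w''$ be rows of the family, with homomorphisms $\phi,\phi',\phi''$. Then $(\mathrm{id}\otimes\delta)(w)$ is an $X$-row for $\alpha^{(2)}$. So is the row with entries $(\alpha\otimes\mathrm{id})(w'_k)(w''_m\otimes1)$, whose homomorphism is $(\phi''\otimes\mathrm{id})\phi'$. Both have entries in $Z\otimes Q\otimes Q$. Hence (b) gives
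$$\Omega_{ikm}:=(\mathrm{id}\otimes\delta)(v_i^*)\,(\alpha\otimes\mathrm{id})(v_k)\,(v_m\otimes1)\in X\otimes Q\otimes Q. \tag{3.2}$$

Regard the $v_j$ as elements of $\tilde Y$, and put
$$\tilde X=\{z\in\tilde Y:\ v_i^*zv_j\in X\otimes B(H)\text{ for all }i,j\}.$$
The matrix $e=(v_i^*v_j)$ is a projection in $B(\ell^2)\otimes X\otimes B(H)$. The map $z\mapsto(v_i^*zv_j)$ is a trace preserving isomorphism of the inclusions
$$\tilde X\subset Z\otimes B(H)\subset\tilde Y$$
onto the corners by $e$ of the corresponding amplifications of $X\subset Z\subset Y$. In particular $\tilde\tau$ is semifinite on $\tilde X$.

We claim that $\tilde X$ is invariant. It suffices to consider $z=v_kyv_l^*$ with $y\in X\otimes B(H)$. After flipping the last two legs, $\tilde\alpha(z)$ becomes $z'=V_{23}(\alpha\otimes\mathrm{id})(z)V_{23}^*$. Use $V_{23}^*(v_j)_{13}=(\mathrm{id}\otimes\delta)(v_j)V_{23}^*$, and insert the first identity of (3.1) twice. This gives
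$$(v_i^*)_{13}\,z'\,(v_j)_{13}
=V_{23}\Big(\sum_{m,n}\Omega_{ikm}\,(v_m^*\otimes1)(\alpha\otimes\mathrm{id})(y)(v_n\otimes1)\,\Omega_{jln}^*\Big)V_{23}^* ,$$
with weak convergence. By (3.1) and (3.2), the right side lies in $X\otimes Q\otimes B(H)$. This proves the claim.

Now $(\mathrm{id}\otimes h)\tilde\alpha$ is a normal trace preserving expectation of $\tilde X$ onto its fixed point algebra. So $\tilde\tau$ is semifinite on that algebra. Choose a fixed projection $f\in\tilde X$ with $\tau(1)\le\tilde\tau(f)<\infty$, and put $r=(v_i^*fv_j)$. Since $Z\otimes B(H)$ is also invariant, the system on $f\tilde Yf$ is as required. ∎

## 4. Elementary results for the factors

We treat two families together. In both, $P$ is a II₁ factor with property (T), $B\subset P$ is diffuse and injective, and $D\ne\mathbb C$ is injective with a tracial state. A bimodule is called *coarse* if it embeds into a multiple of the usual coarse bimodule.

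**(I)** $M=A\rtimes\Gamma$ is the factor of the introduction, with $A=D^{\otimes I}$ and $I=\Gamma/\Lambda$. We put $P=L\Gamma$, $B=L\Lambda$ and $K=A\rtimes\Lambda$. We place $D$ at the point $o=\Lambda\in I$. The canonical unitaries are denoted by $\lambda_g$.

**(II)** $P$ is any property (T) II₁ factor, and $L^2P\ominus L^2B$ is a coarse $B$-bimodule. We put $M=P*_B(B\otimes D)$ and $K=B\otimes D$. This $M$ is a factor by [IPP, Theorem 1.1].

In both cases $K$ is injective and contains $C:=B\vee D=B\otimes D$. The next result is the only deformation/rigidity theorem we need. For (I) it follows from [IPV, Theorem 4.2], which extends results of Popa and Ioana. For (II) it is [IPP, Theorem 4.3], in the form of [PV, Theorem 5.4], applied over $B\otimes R$.

**Theorem 4.1.** *Let $R$ be any tracial algebra and $X\subset q(M\otimes R)q$ a II₁ factor with property (T). Then $X\prec P\otimes R$ or $X\prec K\otimes R$.*

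Below, $r$ is a nonzero projection of finite trace in $B(\ell^2)\otimes B$. Then $B_r\subset P_r\subset M_r$ and $C_r=B_r\otimes D$. We view $D$ inside $M_r$ through this identification. We call $r$ *standard* if $e_{11}\otimes1\le r\in M_n(B)$ for some $n$.

Every $M^s$ with $s\ge1$ has the form $M_r$ with $r$ standard, because $B$ is diffuse. For standard $r$, Theorem 4.1 also holds for $M_r,P_r,K_r$. Indeed, we may replace $R$ by $M_n(R)$, and $r$ has full central support in $M_n(B)$.

**Lemma 4.2.**

1. *For standard $r$, the $P_r$-bimodule $L^2M_r\ominus L^2P_r$ embeds into one of the form $L^2P_r\otimes_{B_r}\mathcal K$.*
2. *For any $r$, the $B_r$-bimodule $L^2M_r\ominus L^2C_r$ is coarse. It contains $L^2P_r\ominus L^2B_r$.*

*Proof.* Put $D^\circ=L^2D\ominus\mathbb C$. In both cases
$$L^2M=L^2P\ \oplus\ \big(D^\circ\otimes L^2P\otimes_BL^2P\big)\ \oplus\ \mathcal L, \tag{4.1}$$
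where the middle summand is spanned by the products $xdx'$ with $x,x'\in P$ and $\tau(d)=0$, and $\mathcal L$ is a coarse $P$-bimodule.

In case (I), $\mathcal L$ comes from the spaces $(D^\circ)^{\otimes J}$ with $2\le|J|<\infty$, and such sets $J$ have finite stabilizers. In case (II), it consists of reduced words with at least two letters from $D^\circ$. Such words have a middle letter in the coarse bimodule $L^2P\ominus L^2B$.

Since $L^2P\otimes L^2P=L^2P\otimes_B(L^2B\otimes L^2P)$, (4.1) gives (1) for $M$. The bimodule $L^2P\ominus L^2B$ is coarse in case (I) as well, by the assumption on $\Lambda$. So removing $L^2C=L^2B\oplus(D^\circ\otimes L^2B)$ from (4.1) leaves a coarse $B$-bimodule, which gives (2) for $M$. Coarseness passes to all corners of amplifications. Assertion (1) passes to corners with full central support in $B(\ell^2)\otimes B$. ∎

Let $p\in D$ be a projection of trace $t\in(0,1)$, and put $d=(p-t)/\sqrt{t(1-t)}$. Then $d$ is self-adjoint and invertible, and $d^2=1+cd$ for a real number $c$. In both families,
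$$E_{P_r}(d)=0,\qquad E_{P_r}(dxd)=E_{B_r}(x)\quad(x\in P_r). \tag{4.2}$$

**Lemma 4.3.** *There is a constant $\kappa$ such that every finite sum $y=\sum_j\epsilon_jx_jdx_j^*$, with $\epsilon_j\in\mathbb R$ and $x_j\in P_r$, satisfies*
$$\|y\|_4^2\le\kappa\,\|E_{P_r}(y^2)\|_2 .$$

*Proof.* On $L^2P\otimes_BL^2P\otimes_BL^2P$ define
$$\Theta(x\otimes x'\otimes x'')=xdx'dx''-xE_B(x')x''\in L^2M .$$
On the part with $x'\in B$, this map is $c$ times an isometry by (4.2). On the part with $x'\perp B$, it is isometric in case (II) by freeness. In case (I), that part has the orthonormal basis $\lambda_g\otimes\lambda_{g'}\otimes\lambda_{g''}$, indexed by
$$(i,j,\gamma)=(go,\ gg'o,\ gg'g''),\qquad i\ne j .$$
The map $\Theta$ sends this vector to $d_id_j\lambda_\gamma$, where $d_i$ is the copy of $d$ at $i$. It is thus two-to-one onto an orthonormal set. Hence $\|\Theta\|\le|c|+\sqrt2$ in both cases. The triple tensor product for $B_r\subset P_r$ embeds isometrically into the square summable matrices over the one above, and $\Theta$ acts entrywise. So the same bound holds there.

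Write $E=E_{B_r}$ and put
$$y_0=E_{P_r}(y^2)=\sum_{j,l}\epsilon_j\epsilon_l\,x_jE(x_j^*x_l)x_l^*,\qquad
\xi=\sum_{j,l}\epsilon_j\epsilon_l\,x_j\otimes x_j^*x_l\otimes x_l^* .$$
Then $y^2=y_0+\Theta(\xi)$, and
$$\|\xi\|^2=\sum_{l,m}\epsilon_l\epsilon_m\,\tau\big(x_mE(x_m^*y_0x_l)x_l^*\big)=\tau(y_0^2).$$
We may take $\kappa=1+|c|+\sqrt2$. ∎

## 5. Invariant subalgebras

**Theorem 5.1.** *Let $r$ be standard, and let $\{M_r,G,\alpha\}$ be a tracial system with atomic fixed point algebra. Then there are a nonzero finite trace projection $r'\in B(\ell^2)\otimes B$ and a tracial system on $M_{r'}$ with atomic fixed point algebra, for which $B_{r'}$, $C_{r'}$ and $P_{r'}$ are invariant.*

We first prove two lemmas. In both, $(\pi,R)$ is $(\alpha,Q)$ or $(\alpha^{(2)},Q\otimes Q)$, for a tracial system on $M_r$ with $r$ standard.

**Lemma 5.2.** *We have $\pi(P_r)\not\prec K_r\otimes R$.*

*Proof.* Suppose that $w\neq0$ and $\pi(x)w=w\phi(x)$, with $\phi:P_r\to M_k(K_r\otimes R)$. By [C2], $K_r$ is generated by an increasing sequence of finite dimensional subalgebras. For a unitary $y\in P_r$ we have
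$$\langle w^*\pi(y)w,\phi(y)\rangle=\|w\|_2^2 .$$
By property (T), there is therefore a finite dimensional $F\subset K_r$ such that
$$|\langle E_F(w^*\pi(y)w),\phi(y)\rangle|\ge\tfrac12\|w\|_2^2$$
for all unitaries $y\in P_r$. By Lemma 2.1 (2), the left side tends to $0$ along a weakly null sequence of unitaries. This is a contradiction. ∎

The next argument is a form of Popa's control of intertwiners [P2, Theorem 3.1].

**Lemma 5.3.** *Let $(X,Z)$ be $(P_r,M_r)$ or $(B_r,P_r)$. If $w,w'$ are $X$-rows for $\pi$ with entries in $Z\otimes R$, then $w^*w'$ has entries in $X\otimes R$.*

*Proof.* Put $S=B_r$ in the first case and $S=\mathbb C1$ in the second. There are unitaries $y_n\in X$ with
$$\|E_S(a\pi(y_n)b)\|_2\to0\qquad(a,b\in M_r\otimes R).$$
This follows from Lemma 5.2 in the first case, and from Lemma 2.1 (2) in the second.

Let $\phi,\phi'$ be the homomorphisms of $w,w'$. Put $z=w^*w'-E_X(w^*w')$ and $a=E_X(w^*w)$. Then $\phi(x)z=z\phi'(x)$ and $z\phi'(1)=z$. The entries of
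$$x_n=a\phi(y_n)=E_X(w^*\pi(y_n)w)$$
satisfy the hypothesis of Lemma 2.2. By Lemma 4.2, that lemma applies to $\mathcal H=L^2Z\ominus L^2X$. Hence
$$\langle az,z\rangle=\langle x_nz\phi'(y_n)^*,z\rangle\to0,$$
so $az=0$. The support $s$ of $a$ satisfies $ws=w$, and therefore $sz=z$. Thus $z=0$. ∎

*Proof of Theorem 5.1.* Lemma 3.1 keeps the fixed point algebra atomic at every step.

*Step 1: the factor $P$.* We apply Proposition 3.2 with $X=P_r$ and $Z=Y=M_r$. Condition (a) follows from Theorem 4.1 and Lemma 5.2. Condition (b) is Lemma 5.3. We obtain a projection in $B(\ell^2)\otimes P$ of finite trace at least $1$. Since $P$ is a factor, it is equivalent there to a standard projection. So we may assume that $r$ is standard and $P_r$ is invariant.

*Step 2: the algebra $B$.* We apply Proposition 3.2 with $X=B_r$, $Z=P_r$ and $Y=M_r$. Condition (b) is again Lemma 5.3.

Suppose that (a) fails for $q$. Then there are unitaries $b_n\in B_r$ such that $x_n=\alpha(b_n)q$ satisfies $\|E_{B_r}(ax_nb)\|_2\to0$ for all $a,b\in P_r$. Take $d$ as in (4.2), and put $z=\alpha(d)$. By Lemma 2.1 (3), $E_{P_r}(z)=0$. Also $z$ commutes with $\alpha(B_r)$. Lemmas 2.2 and 4.2 (1) give
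$$\langle qz,z\rangle=\langle x_nz\alpha(b_n)^*,z\rangle\to0 .$$
Since $z$ is invertible, $q=0$, a contradiction. Thus we obtain a system on some $M_{r'}$ leaving $B_{r'}$ and $P_{r'}$ invariant. We call it $\alpha$ again.

*Step 3: the algebra $C$.* Let $x\in D$, and put $z=\alpha(x)-E_{C_{r'}}(\alpha(x))$. This element commutes with $\alpha(B_{r'})\subset B_{r'}\otimes Q$. Choose weakly null unitaries $b_n\in B_{r'}$. Lemmas 2.1 (2), 2.2 and 4.2 (2) give
$$\|z\|_2^2=\langle\alpha(b_n)z\alpha(b_n)^*,z\rangle\to0 .$$
Hence $\alpha(D)\subset C_{r'}\otimes Q$, and $C_{r'}$ is invariant. ∎

## 6. Classification of the bases: the irregular case

**Theorem 6.1.** *Let $M$ belong to family (I) or (II). Assume that $D$ has a minimal projection and is not regular. Then every trace preserving action of a compact quantum group on any $M^s$ has a diffuse fixed point algebra.*

In the next two lemmas, $\{M_r,G,\alpha\}$ is a tracial system leaving $B_r$, $C_r$ and $P_r$ invariant. The first is a relative version of the known fact that a homogeneous finite dimensional algebra is regular.

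**Lemma 6.2.** *Under the assumptions of Theorem 6.1, some projection $p\in D$ with $p\neq0,1$ is fixed.*

*Proof.* Choose an orthonormal basis $(a_j)$ of $L^2D$ consisting of elements of $D$. For $x\in D_+$, the number $\sum_j\tau(xa_ja_j^*)$ is the trace of $x$ acting on $L^2D$. So, in the extended positive cone,
$$\Delta:=\sum_ja_ja_j^*=\sum_k\frac{n_k^2}{\tau(z_k)}\,z_k+\infty\cdot z_\infty .$$
Here the $z_k$ are the units of the matrix summands $M_{n_k}(\mathbb C)$ of $D$, and $z_\infty$ is the unit of its diffuse part. By our assumptions, $\Delta$ is not constant.

Both $(a_j\otimes1)$ and $(\alpha(a_j))$ are orthonormal bases of $L^2(C_r\otimes Q)$ as a right $B_r\otimes Q$-module. For the second family, orthonormality follows from Lemma 2.1 (3), and totality from Lemma 2.1 (1) applied to $C_r$.

For any such basis $(m_j)$, the canonical trace of the basic construction satisfies
$$\mathrm{Tr}(x)=\sum_j(\tau\otimes h)(xm_jm_j^*)\qquad(x\in(C_r\otimes Q)_+).$$
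So $\sum_jm_jm_j^*$ does not depend on the basis. This gives $\alpha(\Delta)=\Delta\otimes1$, and we take for $p$ a nontrivial spectral projection of $\Delta$. ∎

**Lemma 6.3.** *If a projection $p\in D$ with $p\neq0,1$ is fixed, then $M_r^\alpha$ is not atomic.*

*Proof.* Suppose that it is atomic. Its subalgebra $P_r^\alpha$ is then atomic too, since the trace is finite. Choose a minimal projection $q\in P_r^\alpha$. Let $d$ be the element associated with $p$ in Section 4.

For an eigenvector $x=(x_1,\dots,x_m)$ with entries in $qP_r$, put
$$y_x=\sum_jx_jdx_j^* .$$
This element is fixed, because $d$ is fixed and $\sum_ju_{ij}u_{kj}^*=\delta_{ik}$. Let $\mathcal V$ be the real span of all the $y_x$.

For $y\in\mathcal V$, Lemma 2.1 (3) shows that $E_{P_r}(y^2)$ lies in $qP_r^\alpha q=\mathbb Cq$. So it equals $\tau(q)^{-1}\|y\|_2^2\,q$. Lemma 4.3 yields
$$\|y\|_4^2\le\kappa\,\tau(q)^{-1/2}\|y\|_2^2\qquad(y\in\mathcal V). \tag{6.1}$$
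Since $M_r^\alpha$ is atomic and finite, it has central projections $z$ with $M_r^\alpha z$ finite dimensional and $\tau(1-z)$ arbitrarily small. For a suitable $z$, Hölder's inequality and (6.1) give
$$\|y(1-z)\|_2\le\tau(1-z)^{1/4}\|y\|_4\le\tfrac12\|y\|_2\qquad(y\in\mathcal V).$$
Thus $y\mapsto yz$ is injective on $\mathcal V$, and $\mathcal V$ is finite dimensional.

Let $e$ be the Jones projection for $B_r\subset P_r$. By (4.2), the map $aeb\mapsto adb$, for $a,b\in P_r$, is isometric for the $L^2$-norms. So the operators $T_x=\sum_jx_jex_j^*$ span a finite dimensional space.

The closure of the range of $T_x$ is the closure of $\sum_jx_jB_r$, and the entries $x_j$ are total in $qL^2P_r$. It follows that $qL^2P_r$ is finitely generated as a right Hilbert $B_r$-module. Hence $q\langle P_r,e\rangle q$ is finite. It is injective because $B_r$ is. Its subalgebra $qP_rq$ is therefore injective, which contradicts property (T). ∎

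*Proof of Theorem 6.1.* Suppose that the fixed point algebra has a minimal projection. Cutting by it gives an ergodic tracial system on an amplification of $M$. Tensor this with a large matrix algebra carrying the trivial action. We obtain a tracial system on $M_r$, with $r$ standard, whose fixed point algebra is atomic. Theorem 5.1 and Lemmas 6.2 and 6.3 now give a contradiction. ∎

Case (I) of Theorem 6.1 is Theorem 1.1 (2).

*Proof of Theorem 1.2.* Every separable II₁ factor embeds into a II₁ factor $P$ with property (T) [CDI]. Every separable II₁ factor $P$ has a hyperfinite II₁ subfactor $B$ such that $L^2P\ominus L^2B$ is coarse [P3]. Apply Theorem 6.1 to $P*_B(B\otimes\mathbb C^2)$, with weights $1/3$ and $2/3$ on $\mathbb C^2$. ∎

## 7. Classification of the bases: the regular case

This direction uses only known constructions.

*Proof of Theorem 1.1 (1).* If $(D,\tau)$ is regular, its quantum automorphism group $G_0$ is of Kac type, and the canonical action $\beta$ on $D$ is ergodic and trace preserving [Ba]. As in [W1], form the compact quantum group with
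$$Q=L^\infty(G_0)^{\otimes I}\rtimes\Gamma,\qquad
\delta(s\lambda_g)=\delta_{G_0}^{\otimes I}(s)(\lambda_g\otimes\lambda_g).$$
Its Haar state $h$ is the canonical trace. The formula
$$\alpha(a\lambda_g)=\beta^{\otimes I}(a)(\lambda_g\otimes\lambda_g)\qquad(a\in A,\ g\in\Gamma)$$
defines a trace preserving $*$-homomorphism on the algebraic crossed product. It therefore extends to an action on $M$. Finally,
$$(\mathrm{id}\otimes h)\alpha(a\lambda_g)=\tau(a\lambda_g)1,$$
so this action is ergodic. ∎
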